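\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}

\begin{document}

\title{An inductive classification of graded twisted reflection matrices of $GL$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Algethami--Mudrov classification of constant
solutions of the $\Z_2$-graded twisted reflection equation of $GL$-type.
As in the original theorem, the parity sequence is arbitrary, $q^4\ne1$, and
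the solutions may be singular or non-even. The equation says that a matrix
quadratic in $K$ commutes with the Hecke operator. Splitting off the first
basis vector turns this condition into a recursion. Solving the recursion
shows at once that the listed matrices are solutions and that there are no
others.
\end{abstract}

\section{Introduction}
Reflection equations are the boundary counterparts of the Yang--Baxter
equation \cite{Cherednik,Sklyanin}. Their constant numerical solutions, or
K-matrices, are the characters of certain quadratic algebras
\cite{KulishSklyanin,KSS} and serve as input for the construction of quantum
symmetric spaces \cite{NS,Noumi}. For the general linear quantum group there
are two such equations, non-twisted and twisted. All solutions of the first
were found in \cite{M1}, and in the graded setting in \cite{AMS24}.

For the twisted equation, the diagonal and skew solutions go back to
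\cite{NS,Noumi}. The invertible solutions of its non-graded version with a
spectral parameter were determined by Regelskis and Vlaar \cite{RV}. The
constant equation was recently solved in full by Algethami and Mudrov
\cite[Theorem~7.13]{AM}, for every parity sequence and with no restriction on
the K-matrix. Their list contains non-even triangular matrices, which have
since been used to construct electrical quantum groups \cite{AMSel}.

The proof in \cite{AM}, the only one known to us, passes from local to global.
The equation is expanded on two, three and four indices, for the various
parity patterns and relative positions of the nonzero entries. The resulting
tables of coefficients are then combined through a study of the support graph
of $K$, and the families so obtained are checked on their principal blocks.
This takes more than twenty intermediate statements.

We prove the same theorem by induction on the dimension. The reflection
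equation is equivalent to $TY=YT$, where $T$ is the Hecke operator and each
entry of $Y$ is a sum of two monomials (Lemma~\ref{lem:hecke}). A symmetry
allows us to assume that the first basis vector is even. When this vector is
split off, $T$ and $Y$ become $4\times4$ block matrices, and their commutator
tells exactly how a solution can be extended by a new first row and column
(Proposition~\ref{prop:recursion}). Four cases arise. The extension adds a
skew pair, a diagonal entry, a single lower entry, or a new vertex of a
clique. Each case is an equivalence, so the solutions need no separate
verification. No classification in dimensions two, three or four is used, and
all the required computations are written out below.

The list of solutions and its terminology are due to \cite{AM}, as is the
observation that a principal block of a solution is a solution.
Lemma~\ref{lem:hecke} combines known devices. These are the braided form of
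reflection equations, used for classification in \cite{M1,RV}, the treatment of
a twisted K-matrix as a vector in $V\ot V$ \cite{Noumi}, and the removal of the
grading signs by a diagonal operator \cite[Section~2.1]{AMSel}. Our
contribution is the recursion of Section~\ref{sec:recursion} and its solution
in Section~\ref{sec:structure}, which ends with the classification
(Theorem~\ref{thm:main}). No result of the cited papers is assumed.

\section{Notation and the twisted reflection equation}\label{sec:conv}
We keep the conventions of \cite{AM}. Fix $q\in\C^\times$ with $q^4\ne1$ and a
graded space $V$ with homogeneous basis $v_i$, $i\in I=\{1,\ldots,d\}$. Let
$p_i\in\{0,1\}$ be the parity of $v_i$, put $s_i=(-1)^{p_i}$, and let $I_\eps$
be the set of indices of parity $\eps$. We use the nonzero constants
$$
 \omega=q-q^{-1},\qquad \sigma_\eps=(-1)^\eps,\qquad
 \gm_\eps=1+q^{-\sigma_\eps},\qquad \eta=\sqrt{-\omega},
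$$
with either choice of the square root. The symbol $[i>j]$ is $1$ if $i>j$ and
$0$ otherwise.

The matrix unit $e_{ij}$ has degree $p_i+p_j$ and super-transpose
$e_{ij}^t=(-1)^{(p_i+p_j)p_j}e_{ji}$. The graded algebra $\End(V)\ot\End(V)$
acts on $V\ot V$ by
$$
 (A\ot B)(v_i\ot v_j)=(-1)^{|B|p_i}Av_i\ot Bv_j,
$$
and $t_1$, $t_2$ denote $t$ applied to its first and second factors. The graded
flip $P$ sends $v_i\ot v_j$ to $(-1)^{p_ip_j}v_j\ot v_i$. Put
$$
 R_{12}=\sum_{i,j}q^{s_i\dt_{ij}}e_{ii}\ot e_{jj}
 +\omega\sum_{j<i}s_j\,e_{ij}\ot e_{ji},\qquad R_{21}=PR_{12}P.
$$
By a \emph{solution} we mean a complex matrix $K=\sum k_{ij}e_{ij}$ satisfying
\begin{equation}\label{eq:TRE}
 R_{21}K_1R_{21}^{t_1}K_2=K_2R_{12}^{t_2}K_1R_{21},
\end{equation}
where $K_1=K\ot1$ and $K_2=1\ot K$. The indices $i,j$ are the \emph{endpoints}
of $k_{ij}$. The matrix is \emph{even} if the endpoints of each nonzero entry
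have equal parities.

The off-diagonal parts of $R_{21}$ and $R_{21}^{t_1}$ are
$\omega\sum_{j<i}s_i\,e_{ji}\ot e_{ij}$ and
$\omega\sum_{j<i}(-1)^{p_ip_j}e_{ij}\ot e_{ij}$, respectively. Therefore
\begin{align}
 R_{21}(v_i\ot v_j)&=q^{s_i\dt_{ij}}v_i\ot v_j
   +\omega[i>j](-1)^{p_ip_j}v_j\ot v_i,\label{eq:R21}\\
 R_{21}^{t_1}(v_i\ot v_j)&=q^{s_i\dt_{ij}}v_i\ot v_j
   +\omega s_i\dt_{ij}\sum_{b>i}v_b\ot v_b.\label{eq:Rt}
\end{align}

\section{Hecke form of the reflection equation}\label{sec:hecke}
Put $T=PR_{21}$ and $\theta_{ij}=\theta_{ji}=(-1)^{p_ip_j}q^{s_i\dt_{ij}}$. By
\eqref{eq:R21}, the operator $T$ acts on $\xi=\sum\xi_{ab}v_a\ot v_b$ by
\begin{equation}\label{eq:T}
 (T\xi)_{ab}=\theta_{ab}\xi_{ba}+\omega[a>b]\xi_{ab}.
\end{equation}
Its matrix is symmetric and satisfies the Hecke relation $T-\omega=T^{-1}$.
Note that $\theta_{aa}$ equals $q$ for even $a$ and $-q^{-1}$ for odd $a$,
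while $\theta_{ab}=\pm1$ for $a\ne b$. The hypothesis $q^4\ne1$ says exactly
that these four values are distinct.

To a matrix $K$ we attach the tensor $\ka=\sum k_{ab}v_a\ot v_b$ and the
operator $Y$ on $V\ot V$ given by
$Y(v_i\ot v_j)=\sum_{a,b}Y_{ab}^{ij}\,v_a\ot v_b$, where
\begin{equation}\label{eq:Y}
 Y_{ab}^{ij}=\theta_{bi}k_{ai}k_{bj}+\omega[b>i]k_{ab}k_{ij}.
\end{equation}
Subscripts on $T$ indicate the tensor factors on which it acts.

\begin{lemma}\label{lem:hecke}
Equation \eqref{eq:TRE} is equivalent to $TY=YT$, and also to
\begin{equation}\label{eq:four}
 (T_{12}-T_{34})\,T_{23}\,(\ka\ot\ka)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=K_1R_{21}^{t_1}K_2$. Conjugation by $P$ exchanges the two tensor
factors, so $PXP=K_2R_{12}^{t_2}K_1$. Hence \eqref{eq:TRE}, multiplied by $P$
on the left, reads $TX=XT$. Applying \eqref{eq:Rt} and then $K_1$ to
$K_2(v_i\ot v_j)=\sum_b(-1)^{p_i(p_b+p_j)}k_{bj}\,v_i\ot v_b$, we get
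$$
 X(v_i\ot v_j)=(-1)^{p_ip_j}Y(v_i\ot v_j).
$$
The diagonal operator with entries $(-1)^{p_ip_j}$ commutes with $T$, which
proves the first equivalence. For the second, observe that $Y_{ab}^{ij}$ is the
$(a,b,i,j)$-component of $T_{23}(\ka\ot\ka)$ and that $T$ is symmetric.
\end{proof}

Denote the two roots of $\mu-\omega=\mu^{-1}$ by $\mu_0=-q^{-1}$ and $\mu_1=q$.

\begin{lemma}\label{lem:eigen}
One has $T\xi=\mu_\eps\xi$ if and only if
$\theta_{ab}\xi_{ba}=\mu_\eps\xi_{ab}$ for all $a\le b$. In particular, such a
tensor has symmetric support, and $T(y\ot y)=q\,y\ot y$ holds exactly when $y$
is a multiple of an even basis vector.
\end{lemma}

\begin{proof}
The stated relations are the components of $T\xi=\mu_\eps\xi$ with $a\le b$.
For $a<b$, the $(b,a)$-component is
$\theta_{ab}\xi_{ab}=\mu_\eps^{-1}\xi_{ba}$, which is the same relation because
$\theta_{ab}^2=1$. For $y\ot y$ the relations are $(\theta_{ab}-q)y_ay_b=0$,
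and $\theta_{ab}=q$ exactly when $a=b\in I_0$.
\end{proof}

By the \emph{reversed data} we mean the parameter $\bar q=q^{-1}$ and the
parities $\bar p_i=1-p_i$. Put $J=\sum_is_ie_{ii}$.

\begin{lemma}\label{lem:reverse}
A matrix $K$ is a solution if and only if $JK$ is a solution for the reversed
data.
\end{lemma}

\begin{proof}
We have $\bar\theta_{ij}=-s_is_j\theta_{ij}$ and $\bar\omega=-\omega$, so
$$
 \bar T=-(J\ot1)T(J\ot1)=-(1\ot J)T(1\ot J).
$$
Thus $G=J\ot1\ot J\ot1$ conjugates $T_{12},T_{23},T_{34}$ into
$-\bar T_{12},-\bar T_{23},-\bar T_{34}$. It also sends $\ka\ot\ka$ to the
corresponding tensor for $JK$. Now apply $G$ to \eqref{eq:four}.
\end{proof}

\section{Recursion principle}\label{sec:recursion}
Let $d\ge2$ and $p_1=0$, and let $V'$ be the span of $v_2,\ldots,v_d$. Write
$K'$ for the matrix $K$ with its first row and column deleted, and
$\ka'$, $T'$, $Y'$ for the corresponding objects on $V'$. Omitting the sign
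$\ot$ between tensors, we have
$$
 \ka=\al\,v_1v_1+v_1u+wv_1+\ka',\qquad \al\in\C,\quad u,w\in V'.
$$
So $\al=k_{11}$, while $u$ and $w$ are the rest of the first row and of the
first column. For $y\in V'$ put $\Delta(y)=T_{23}(\ka'y)-T_{12}(y\ka')$. By
\eqref{eq:T}, its components, with $a,b,c>1$, are
\begin{equation}\label{eq:Delta}
 \Delta(y)_{abc}=(\theta_{bc}-\theta_{ab})\,y_bk_{ac}
 +\omega[b>c]\,k_{ab}y_c-\omega[a>b]\,y_ak_{bc}.
\end{equation}

\begin{proposition}\label{prop:recursion}
The matrix $K$ is a solution if and only if $K'$ is a solution and
\begin{align}
 \al u&=0, & (u+qw)u&=0,\label{eq:rec1}\\
 (T-q)(uu)&=0, & (T-q)(ww+\omega\al\ka')&=0,\label{eq:rec2}\\
 \Delta(u)&=\omega\,\ka'u, & \Delta(w)&=\omega\,(T\ka')u.\label{eq:rec3}
\end{align}
\end{proposition}

\begin{proof}
Decompose $V\ot V=\C v_1v_1\oplus v_1V'\oplus V'v_1\oplus V'V'$. Since
$\theta_{11}=q$ and $\theta_{1b}=1$ for $b>1$, formulas \eqref{eq:T} and
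\eqref{eq:Y} give
$$
 T=\begin{pmatrix}q&0&0&0\\0&0&1&0\\0&1&\omega&0\\0&0&0&T'\end{pmatrix},
$$
$$
 Y=\begin{pmatrix}
 q\al^2&q\al u&\al u&uu\\
 \al(w+\omega u)&\al\ka'+\omega uu&T(uw)&T_{12}(u\ka')\\
 q\al w&q\,wu&\al\ka'&\ka'u\\
 ww+\omega\al\ka'&w\ka'+\omega\ka'u&T_{23}(\ka'w)&Y'
 \end{pmatrix}.
$$
Here each block $Y_{mn}$ is written as a tensor, indexed by those of $a,b,i,j$
that exceed $1$, in this order. Multiplication by $T'$ on the left acts on the
first two factors of such a tensor, and on the right on the last two.

Compare the blocks of $TY$ and $YT$. The block $(4,4)$ gives $T'Y'=Y'T'$, which
says that $K'$ is a solution. In view of $q-\omega=q^{-1}$ and
$T'-\omega=(T')^{-1}$, the other blocks reduce to
\begin{align*}
 Y_{13}&=qY_{12}, & Y_{31}&=qY_{21},\\
 Y_{14}T'&=qY_{14}, & T'Y_{41}&=qY_{41},\\
 Y_{34}(T'-\omega)&=Y_{24}, & T'Y_{42}&=Y_{43},\\
 Y_{33}&=Y_{22}+\omega Y_{32}, & Y_{23}&=Y_{32}.
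\end{align*}
Both equations of the first line mean $\al u=0$. The second and third lines are
\eqref{eq:rec2} and \eqref{eq:rec3}. In the last line, the first equation is
$(u+qw)u=0$, so that $u=0$ or $w=-q^{-1}u$. The remaining equation
$T(uw)=q\,wu$ then follows from \eqref{eq:rec2}.
\end{proof}

For an even index $m>1$, formula \eqref{eq:Delta} specializes to
\begin{equation}\label{eq:Deltam}
 \Delta(v_m)_{abc}=
 \begin{cases}
 -\omega\,\dt_{am}k_{bc},&b<m,\\
 (q-1)(\dt_{cm}-\dt_{am})k_{ac},&b=m,\\
 \omega\,k_{ab}\dt_{cm},&b>m.
 \end{cases}
\end{equation}

\section{Classification of K-matrices}\label{sec:structure}
We first describe the families of \cite{AM} and then solve
\textup{(\ref{eq:rec1}--\ref{eq:rec3})} according to which of $u$, $w$, $\al$
vanish. The induction is completed in Theorem~\ref{thm:main}.

\subsection{The four families}
Call a matrix \emph{admissible} if it belongs to one of the following families.
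The parameters $z_r$, $y_i$, $x_i$ are arbitrary nonzero complex numbers.
\begin{enumerate}
\item[(P)] \emph{Separated skew pairs with a diagonal part}:
$$
 P_{\eps;M,D}=\sum_{r=1}^n z_r\bigl(e_{a_rb_r}-q^{-\sigma_\eps}e_{b_ra_r}\bigr)
 +\sum_{i\in D}y_ie_{ii}.
$$
Here $M=\{(a_r,b_r)\}_{r=1}^n$ with $a_1<b_1<\cdots<a_n<b_n$ in $I_\eps$, and
$D\subseteq I_{1-\eps}$ avoids all intervals $[a_r,b_r]$. Both $M$ and $D$ may
be empty.
\item[(C)] \emph{Crossing matchings}: $C_M=\sum_{r=1}^n z_re_{b_ra_r}$, where
$n\ge1$, $p_{a_r}=p_{b_r}$, and $a_1<\cdots<a_n<b_1<\cdots<b_n$.
\item[(B)] \emph{Two-point blocks}: $B_{ab}(A,B,C)=Ae_{aa}+Be_{ba}+Ce_{bb}$,
where $a<b$, $p_a=p_b$, $B\ne0$ and $(A,C)\ne(0,0)$.
\item[(N)] \emph{Clique matrices}:
$$
 N_{\eps,S}(x)=\sum_{i\in S}x_i^2e_{ii}
 +\sum_{\substack{i,j\in S\\ j<i}}c_{ij}x_ix_je_{ij},\qquad
 c_{ij}=\begin{cases}
 \gm_\eps,&p_i=p_j=\eps,\\
 \eta,&p_i\ne\eps,\\
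 \sigma_\eps\eta,&p_j\ne\eps.
 \end{cases}
$$
Here $S\subseteq I$ has at most one index outside $I_\eps$, called the minority
index, and either $|S|\ge3$ or $S$ consists of two indices of different
parities.
\end{enumerate}
The families are pairwise disjoint, as their supports show. Each is stable
under multiplication by nonzero scalars. A change of sign of $\eta$ is absorbed
by the parameter at the minority index.

Family (N) unites three families of \cite{AM}. It gives $L_{\eps,S}$ if there
is no minority index, $Q_{ab}$ if $S=\{a,b\}$, and $M_{\eps,S,r}$ if $|S|\ge3$
and $r$ is the minority index. The diagonal solutions of \cite{AM} and the zero
matrix form the case $M=\varnothing$ of (P).

\begin{lemma}\label{lem:list}
Let $K$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d\ge2$, deleting the first row and column of $K$ leaves an admissible
matrix.
\item One has $T\ka=\mu_\eps\ka$ if and only if $K$ is of the form
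$P_{\eps;M,D}$.
\item The matrix $JK$ is admissible for the reversed data.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix stays in its family, except that a matrix supported on two
indices may become a multiple of some $e_{bb}$, and a clique matrix on three
indices may become a two-point block.

(ii) By Lemma~\ref{lem:eigen}, $P_{\eps;M,D}$ satisfies the equation, and the
other three families contain no eigenvectors because their supports are not
symmetric. It remains to note that $\mu_0\ne\mu_1$.

(iii) Replacing $(q,\eps)$ by $(q^{-1},1-\eps)$ preserves $q^{-\sigma_\eps}$
and $\gm_\eps$. In (P), (C) and (B) the signs introduced by $J$ are absorbed by
the parameters. In (N), the matrix $\sigma_\eps JK$ is $K$ with the row of the
minority index $r$, if there is one, negated. This is $N_{1-\eps,S}$ with
$\eta$ replaced by $\bar\eta=\sqrt{-1}\,\eta$ and $x_r$ by $\sqrt{-1}\,x_r$.
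\end{proof}

In the next three propositions we assume that $d\ge2$, $p_1=0$, and $K'$ is an
admissible solution. Thus $K$ is a solution exactly when
\textup{(\ref{eq:rec1}--\ref{eq:rec3})} hold.

\subsection{Adding a skew pair}
\begin{proposition}\label{prop:pair}
If $u\ne0$, then $K$ is a solution if and only if it is admissible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:eigen}, equations \eqref{eq:rec1} and \eqref{eq:rec2} say
that $\al=0$, $w=-q^{-1}u$ and $u=zv_m$ with $m$ even. Since $\Delta$ is linear,
\eqref{eq:rec3} then becomes
\begin{equation}\label{eq:pair}
 \Delta(v_m)_{abc}=\omega\,k_{ab}\dt_{cm},\qquad T\ka'=-q^{-1}\ka'.
\end{equation}
Compare the first equation with \eqref{eq:Deltam}. For $a=b=m$ it shows that
row $m$ of $K'$ is zero. For $a=m>b$ it then shows that every row $b<m$ is
zero. The support of $K'$ is symmetric by the second equation, so $K'$ is
supported on the indices greater than $m$. Conversely, for such $K'$ the first
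equation holds: it is an identity for $b>m$, and both sides vanish for
$b\le m$.

By Lemma~\ref{lem:list}(ii), $K$ is therefore a solution exactly when
$$
 K=z(e_{1m}-q^{-1}e_{m1})+P_{0;M,D},
$$
with $m$ even and all indices of $M$ and $D$ greater than $m$. These are the
admissible matrices with $u\ne0$.
\end{proof}

\subsection{Adding a single entry}
When $u=0$, the system \textup{(\ref{eq:rec1}--\ref{eq:rec3})} reduces to
\begin{equation}\label{eq:lower}
 (T-q)(ww+\omega\al\ka')=0,\qquad \Delta(w)=0.
\end{equation}

\begin{proposition}\label{prop:entry}
If $u=0$ and $\al w=0$, then $K$ is a solution if and only if it is admissible.
\end{proposition}

\begin{proof}
First let $w=0$. If $\al=0$, then $K$ is admissible and \eqref{eq:lower} holds.
If $\al\ne0$, then \eqref{eq:lower} means $T\ka'=q\ka'$, that is,
$K'=P_{1;M,D}$. This gives the matrices $K=P_{1;M,D\cup\{1\}}$, which are the
admissible matrices with $u=w=0$ and $\al\ne0$.

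Now let $w\ne0$ and $\al=0$. The first equation of \eqref{eq:lower} says that
$w=zv_m$ with $m$ even. By \eqref{eq:Deltam}, the second then says that each
nonzero entry $k_{ac}$ of $K'$ satisfies
$$
 a=c=m\qquad\text{or}\qquad c<m<a.
$$
This excludes (B) and (N) for $K'$, since there some nonzero diagonal entry
shares an endpoint with a nonzero off-diagonal entry. In (P) it leaves
$K'=k_{mm}e_{mm}$, and in (C) the matchings with $a_n<m<b_1$. Hence $K$ is a
solution exactly when it is $B_{1m}(0,z,k_{mm})$ or a crossing matching with
first pair $(1,m)$. These are the admissible matrices with $u=0$, $\al=0$ and
$w\ne0$.
\end{proof}

\subsection{Adding a vertex to a clique}
\begin{proposition}\label{prop:clique}
If $u=0$ and $\al w\ne0$, then $K$ is a solution if and only if it is
admissible.
\end{proposition}

\begin{proof}
Put $S'=\{b:w_b\ne0\}$, $S=\{1\}\cup S'$ and $\Delta=\Delta(w)$. By
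Lemma~\ref{lem:eigen}, the first equation of \eqref{eq:lower} is
\begin{equation}\label{eq:E}
 \omega\al\,(\theta_{ab}k_{ba}-qk_{ab})=(q-\theta_{ab})\,w_aw_b,
 \qquad 1<a\le b.
\end{equation}

We first show that a solution is lower triangular and supported on $S\times S$.
For $1<a<c$, formula \eqref{eq:Delta} gives
$$
 \Delta_{aac}=(\theta_{ac}-\theta_{aa})w_ak_{ac},\qquad
 \Delta_{acc}=(\theta_{cc}-\theta_{ac})w_ck_{ac}.
$$
So every upper entry with an endpoint in $S'$ is zero. Let $m\in S'$ and
$b\notin S$. By \eqref{eq:E}, the entries $k_{ab}$ and $k_{ba}$ vanish
simultaneously for each $a>1$. In particular, $k_{mb}=k_{bm}=0$, whence
$$
 \Delta_{mbc}=-\omega w_mk_{bc}\quad\text{if }b<m,\qquad
 \Delta_{abm}=\omega w_mk_{ab}\quad\text{if }b>m.
$$
Thus row $b$ or column $b$ is zero, and hence both are. This proves the claim.

The admissible matrices in question are the blocks $B_{1m}(A,B,C)$ with $A\ne0$
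and the clique matrices whose index set contains $1$. They are also lower
triangular and supported on $S\times S$, so from now on we assume this of $K$.
Then \eqref{eq:E} amounts to the following equations on $S'$:
\begin{equation}\label{eq:entries}
 k_{ac}=\frac{q\theta_{ac}-1}{\omega\al}\,w_aw_c\quad(a>c),\qquad
 k_{bb}=-\frac{w_b^2}{\omega\al}\quad(b\text{ odd}).
\end{equation}
It remains to substitute them into $\Delta=0$. Each term of \eqref{eq:Delta}
vanishes unless $a,b,c\in S'$ and $a>c$, and for such triples there are two
possibilities.

If $b\in\{a,c\}$, then $\Delta_{abc}=0$ reads
$$
 \omega^2\al\,k_{bb}=(\theta_{bb}-\theta_{ac})(q\theta_{ac}-1)\,w_b^2.
$$
For odd $b$, the coefficient on the right is $-\omega$ for both values
$\theta_{ac}=\pm1$, so this repeats \eqref{eq:entries}. For even $b$ it is
$(q-1)^2$. Since $\omega=(q-1)\gm_0$, we obtain
\begin{equation}\label{eq:evendiag}
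 k_{bb}=\frac{w_b^2}{\gm_0^2\al}\qquad(b\in S'\text{ even},\ |S'|\ge2).
\end{equation}

If $b\notin\{a,c\}$, then
$$
 \Delta_{abc}=(\theta_{bc}-\theta_{ab})\,\frac{w_aw_bw_c}{\omega\al}\cdot
 \begin{cases}
 q\theta_{ac}-q^2,&c<b<a,\\
 q\theta_{ac}-1,&\text{otherwise}.
 \end{cases}
$$
The last factor is nonzero, and $\theta_{bc}\ne\theta_{ab}$ exactly when $b$
and just one of $a,c$ are odd. So these components all vanish if and only if
\begin{equation}\label{eq:parity}
 S'\text{ has at most one odd index, or no even index.}
\end{equation}

Thus $K$ is a solution exactly when
\textup{(\ref{eq:entries}--\ref{eq:parity})} hold. If $S'=\{m\}$ with $m$ even,
these conditions are empty, and $K$ is an arbitrary block
$B_{1m}(\al,w_m,k_{mm})$. Otherwise introduce nonzero parameters $x_i$,
$i\in S$, by
$$
 \al=x_1^2,\qquad w_b=\gm_0x_bx_1\quad(b\text{ even}),\qquad
 w_b=\eta\,x_bx_1\quad(b\text{ odd}).
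$$
Then \eqref{eq:entries} and \eqref{eq:evendiag} say that $k_{bb}=x_b^2$ and
that, for $a>c$, the ratio $k_{ac}/(x_ax_c)$ is $\gm_0$, $\eta$ or $\gm_1$
according as none, one or both of $a,c$ are odd. Under the first alternative of
\eqref{eq:parity} this means $K=N_{0,S}(x)$. Under the second it means
$K=N_{1,S}(x)$ with minority index $1$, after $x_1$ is replaced by $-x_1$.
These are all the clique matrices with $1\in S$.
\end{proof}

The three propositions together give the theorem of Algethami and Mudrov
\cite[Theorem~7.13]{AM}.

\begin{theorem}\label{thm:main}
For every parity sequence and every $q\in\C^\times$ with $q^4\ne1$, a matrix
$K\in\End(V)$ solves \eqref{eq:TRE} if and only if it belongs to one of the
disjoint families \textup{(P)}, \textup{(C)}, \textup{(B)}, \textup{(N)}. In
particular:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The solutions with a nonzero entry above the diagonal are the matrices
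$P_{\eps;M,D}$ with $M\ne\varnothing$. All of them are even.
\item The even lower-triangular solutions are the diagonal matrices supported
on one parity, the crossing matchings, the two-point blocks, and the clique
matrices without a minority index.
\item The non-even solutions are the clique matrices with a minority index. All
of them are lower triangular.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $d$, for all $q$ and all parity sequences at once. For
$d=1$ the operator $T$ is a scalar, so every matrix is a solution, and every
matrix belongs to (P).

Let $d\ge2$. Reversing the data twice takes $K$ to $-K$. Hence, by
Lemmas~\ref{lem:reverse} and~\ref{lem:list}(iii), the assertions for $K$ and
for $JK$ are equivalent, and we may assume $p_1=0$. By the induction
hypothesis, $K'$ is a solution if and only if it is admissible. If it is
neither, then the same is true of $K$, by Proposition~\ref{prop:recursion} and
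Lemma~\ref{lem:list}(i). If it is both, one of Propositions~\ref{prop:pair},
\ref{prop:entry} and~\ref{prop:clique} applies. Statements (I)--(III) are read
off from the definitions of the families.
\end{proof}

The lists of invertible and singular solutions follow from
Theorem~\ref{thm:main} by computing ranks, as in \cite[Sections~8 and~11]{AM}.

\end{document}
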